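\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oo}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf W}
\newcommand{\PP}{\mathbf P}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfc}{\mathbf c}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

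\title{Cohomological Verlinde Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compute the dimension of every cohomology group of the line bundle $L_n\otimes E^r$, $r>0$, on the Hilbert scheme of $n$ points on $\P^1\times\P^1$ whenever $L$ has no sections. This refines Cavey's formula for the Euler characteristic. When $L$ has sections, we prove vanishing in a sharp range of degrees that is independent of $n$, and for each $n$ and $r$ we determine exactly which groups vanish for all but finitely many $L$. We also show that on any smooth, projective surface the Verlinde series determines the dimensions of the individual cohomology groups of $L_n\otimes E^{-r}$ for sufficiently ample $L$.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth, projective, complex surface and $X^{[n]}$ its Hilbert scheme of $n$ points. A line bundle $L$ on $X$ induces a line bundle $L_n$ on $X^{[n]}$ through the symmetric power, and we write $E=\det\Oo_X^{[n]}$. If $X$ is rational, the bundles $L_n\otimes E^r$ make up the whole Picard group \cite{Fogarty}. Their Euler characteristics are the coefficients of the Verlinde series $\V_{X,L,r}(z)$ of Ellingsrud, G\"ottsche, and Lehn \cite{EGL}. This paper concerns the finer series
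\[ \PP_{X,L,r}(z,u)=\sum_{n,i\geq0} z^n(-u)^i\,h^i(X^{[n]},L_n\otimes E^r), \]
which specializes to $\V_{X,L,r}(z)$ at $u=1$.

The specialization is now completely known. It was computed for $K_X=0$ in \cite{EGL}, and for $K_X^2=0$ by G\"ottsche and Mellit \cite{GM}. Cavey \cite{Cavey} gave a finite formula for its coefficients when $X=\P^1\times\P^1$, which determines it for all surfaces. The closed form conjectured in \cite{GM} has since been proved by Li, Liu, and Shi \cite{LLS}.

Much less is known about the individual groups. For $r=0$ and $r=1$ they are the graded symmetric and exterior powers of $H^*(X,L)$. Scala \cite{Scala} constructed resolutions that give a spectral sequence for them when $r=2$ and $n=3,4$. There are also vanishing theorems for sufficiently positive bundles \cite{KT,Scala}, in which $L$ must grow with $n$. Cavey \cite{Cavey} combined one of these with his formula to count the sections of ample bundles when $X$ is a Hirzebruch surface.

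Our first main result refines Cavey's formula to a formula for every $h^i$. Let $X=\P^1\times\P^1$, $L=\Oo(d_1,d_2)$, and $r>0$. For a tuple of integers $\bfa=(a_1\leq\cdots\leq a_n)$, let $n_k$ be the number of entries equal to $k$, and put
\begin{equation}\label{eq:weights}
v_k=d_2+r-\sum_{l}n_l\max\{r-|k-l|,0\},\qquad \omega(\bfa)=\prod_k\binom{v_k+n_k}{n_k}.
\end{equation}
In this notation, Theorem 1.1 of \cite{Cavey} reads
\begin{equation}\label{eq:cavey}
\chi(X^{[n]},L_n\otimes E^r)=\sum_{\bfa}\binom{d_1-a_n+\ell(\bfa)}{\ell(\bfa)}\,\omega(\bfa).
\end{equation}
The sum is over tuples with $a_1=0$ and all gaps $a_{i+1}-a_i$ at most $r$, and $\ell(\bfa)-1$ is the number of gaps equal to $r$. Keeping only the terms with $a_n\leq d_1$ gives the coefficients of the truncated series
\[ \W(z)=1+\sum_{n\geq1}z^n\sum_{0\leq a_1\leq\cdots\leq a_n\leq d_1}\omega(\bfa). \]
In particular $\W=1$ if $d_1<0$. Throughout the paper we set $\epsilon=(-1)^r$.

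\begin{theorem}\label{thm:main}
Let $X=\P^1\times\P^1$, $r>0$, and $L=\Oo(d_1,d_2)$ with $d_1$ arbitrary and $d_2<0$. Define integers $e_m$ by
\[ \V_{X,L,r}(\epsilon z)=\W(\epsilon z)\prod_{m\geq1}(1-z^m)^{-e_m}. \]
Then
\[ \PP_{X,L,r}(\epsilon z,u)=\W(\epsilon uz)\prod_{m\geq1}(1-u^{m+1}z^m)^{-e_m}. \]
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:quadric}. Since the two factors of $X$ can be exchanged, it covers every $L$ with $H^0(X,L)=0$, that is, three of the four quadrants of $\operatorname{Pic}(X)$, for all $n$ and all $r>0$. Serre duality gives the corresponding statement for $r<0$.

\begin{example}
For $r=2$ and $L=\Oo(0,-1)$ we have
\[ \V=1+z^2-2z^3-30z^4+580z^5+\cdots,\qquad \W=1+z^2-4z^3+15z^4-56z^5+\cdots, \]
so $(e_1,\dots,e_5)=(0,0,2,-45,634)$. Therefore
\[ \PP=1+u^2z^2+(-4u^3+2u^4)z^3+(15u^4-45u^5)z^4+(-56u^5+636u^6)z^5+\cdots. \]
For instance, the Euler characteristic $580$ on $X^{[5]}$ comes from $h^5=56$ and $h^6=636$.
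\end{example}

Our second main result treats the fourth quadrant. There is no higher cohomology in this quadrant for $r=0,1$. For $r\geq2$ and $d\geq0$, set
\[ \mu(d)=1+\left\lceil\frac{d+2}{r-1}\right\rceil, \]
so that $i\geq\mu(d)$ if and only if $(r-1)(i-1)\geq d+2$.

\begin{theorem}\label{thm:effective}
Let $X=\P^1\times\P^1$, $r\geq2$, $n\geq1$, and $L=\Oo(d_1,d_2)$ with $0\leq d_1\leq d_2$. Write $H^i=H^i(X^{[n]},L_n\otimes E^r)$.
\begin{enumerate}
\item $H^i=0$ unless $i=0$ or $\mu(d_1)\leq i\leq n+\lfloor n/\mu(d_2)\rfloor$.
\item $H^n\neq0$ if and only if $n\geq\mu(d_1)$.
\item If $d_2\geq r(n-1)$, then $H^i\neq0$ if and only if $i=0$ or $\mu(d_1)\leq i\leq n$.
\end{enumerate}
\end{theorem}

The vanishing for $0<i<\mu(d_1)$ holds for every $n$, including those for which $L_n\otimes E^r$ is not effective, and part 2 shows that this range cannot be enlarged. It also follows that all higher cohomology vanishes exactly when $d_1\geq(r-1)(n-1)-1$. For comparison, the ample range used in \cite{Cavey} is $d_1>r(n-1)$. We do not obtain a general formula for the dimensions of the nonzero higher groups in this quadrant.

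The product structure in Theorem \ref{thm:main} is not special to $\P^1\times\P^1$.

\begin{theorem}\label{thm:general}
Let $X$ be any smooth, projective surface, $L$ a line bundle, and $r>0$. Write $\V_{X,L,-r}(\epsilon z)=\prod_{m\geq1}(1-z^m)^{-e_m}$. If $X$ is $\P^2$ or an abelian surface and $L\otimes K_X^{-1}$ is ample, then
\begin{equation}\label{eq:general}
\PP_{X,L,-r}(\epsilon z,u)=\prod_{m\geq1}(1-u^{m-1}z^m)^{-e_m}.
\end{equation}
For arbitrary $X$, fix $N$ and let $L$ be a sufficiently high power of a given ample line bundle. Then the coefficients of $z^nu^i$ on the two sides of (\ref{eq:general}) agree whenever $n\leq N$ or $i<N$.
\end{theorem}

Since the Verlinde series is known for all surfaces, this makes each of these dimensions explicit.

Theorems \ref{thm:main} and \ref{thm:general} rest on a resolution of the powers of the ideal of the big diagonal in $X^n$, constructed in Section \ref{sec:resolution} for all $n$ and $r$. Its closest precedent is Scala's work cited above. The recursion defining it is modeled on complexes attached to hyperplane arrangements \cite{BT}, and its shape is that of a Chevalley--Cousin complex \cite{BD}. A one-dimensional precedent for interpreting the exponents $e_m$ as dimensions appears in \cite{DM}. Theorem \ref{thm:effective} is proved in Section \ref{sec:effective} by degenerating a module of sections to a sum of monomial ideals.

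\section{Background on Diagonal Ideals}\label{sec:background}

Fix $r>0$. Let $\pi:X^{[n]}\to X^{(n)}$ be the Hilbert--Chow morphism and $\varpi:X^n\to X^{(n)}$ the quotient by $S_n$. Let $\I_{ij}$ be the ideal of the diagonal on which the $i$th and $j$th points agree, and let $\J=\bigcap_{i<j}\I_{ij}$. We write $\Delta\simeq X$ for the small diagonal. For an $S_n$-equivariant coherent sheaf $\mathcal F$ on $X^n$, set
\[ \mathcal F_L=\big(\varpi_*(\mathcal F\otimes L^{\boxtimes n})\otimes\sgn^r\big)^{S_n}. \]
This is an exact functor to sheaves on $X^{(n)}$. We use two published results.

\begin{theorem}[\cite{Haiman}, Proposition 3.8.1 and Corollary 3.8.3]\label{thm:haiman}
We have $\J^r=\bigcap_{i<j}\I_{ij}^r$. For the affine plane with coordinates $x,y$, this ideal is a free $\C[y_1,\dots,y_n]$-module.
\end{theorem}

\begin{theorem}[\cite{Scala}, Section 1]\label{thm:scala}
We have $R\pi_*(L_n\otimes E^r)\simeq(\J^r)_L$. In particular,
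\[ H^i(X^{[n]},L_n\otimes E^r)\simeq H^i(X^{(n)},(\J^r)_L). \]
\end{theorem}

We say that a sheaf on $X^n$ has \textit{depth at least $k$} if its local cohomology sheaves with support in $\Delta$ vanish in degrees less than $k$. In \'etale coordinates on $X$, Theorem \ref{thm:haiman} shows that $y_1-y_n,\dots,y_{n-1}-y_n$ is a regular sequence on $\J^r$. Hence $\J^r$ has depth at least $n-1$.

Finally, the canonical bundle of $X^{[n]}$ is $(K_X)_n$, so Serre duality gives
\begin{equation}\label{eq:serre}
h^i(X^{[n]},L_n\otimes E^{-r})=h^{2n-i}(X^{[n]},(K_X\otimes L^{-1})_n\otimes E^r).
\end{equation}

\section{Cohomological Verlinde Series for Arbitrary Surfaces}\label{sec:resolution}

In this section we resolve $\J^r$ by sheaves supported on partial diagonals. For set partitions $\rho,\sigma$ of $\{1,\dots,n\}$, write $\rho\leq\sigma$ if $\rho$ refines $\sigma$. Let $\rk\sigma$ be $n$ minus the number of blocks of $\sigma$. By induction on the rank we define sheaves $\G_\sigma$ on $X^n$, together with maps $\G_\rho\to\G_\sigma$ for $\rho\leq\sigma$ of rank one less. These maps will be the components of the differential of a complex with terms
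\[ \K_\sigma^j=\bigoplus_{\rho\leq\sigma,\ \rk\rho=j}\G_\rho. \]
In rank zero we take $\Oo_{X^n}$. If $\sigma$ has rank one, with block $\{i,j\}$, we take $\Oo_{X^n}/\I_{ij}^r$ and the quotient map. If $\sigma$ has rank $k\geq2$, we take
\begin{equation}\label{eq:recursion}
\G_\sigma=\coker(\K_\sigma^{k-2}\to\K_\sigma^{k-1})
\end{equation}
and the maps induced by the projection. For the partition with one block we write $\G_n$ and $\K_n^\bullet$. The construction involves no choices. It is therefore equivariant for $S_n$ and for the automorphisms of $X$, and near $\Delta$ it is compatible with \'etale maps of surfaces.

\begin{proposition}\label{prop:resolution}
For all $n\geq1$ the following hold.
\begin{enumerate}
\item The complex $\K_n^\bullet$ is a right resolution of $\J^r$.
\item For each $\sigma$, the complex $\K_\sigma^\bullet$ is the external tensor product of the complexes $\K_{|B|}^\bullet$ over the blocks $B$ of $\sigma$. The isomorphism respects the decomposition by partitions. It is equivariant for the stabilizer of $\sigma$, which permutes the factors with Koszul signs.
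\item The sheaf $\G_n$ is supported on $\Delta$, and each quotient $\I_\Delta^j\G_n/\I_\Delta^{j+1}\G_n$ is naturally a direct summand of a sum of copies of $(\Omega_X^1)^{\otimes j}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The cases $n\leq2$ are immediate. Let $n\geq3$ and assume the proposition for fewer points.

In part 2 we may assume that $\sigma$ has more than one block. The terms of the external product are indexed by the partitions $\rho\leq\sigma$, and they agree with $\G_\rho$ in ranks zero and one. For a fixed $\rho$, the terms indexed by refinements of $\rho$ form the external product of the complexes $\K^\bullet_{\rho|_B}$. This is exact in positive degrees by induction and the K\"unneth formula. So the terms satisfy the recursion (\ref{eq:recursion}), which gives the isomorphism. Because the projections in (\ref{eq:recursion}) are surjective, there is only one isomorphism that respects the decomposition and is the identity in degree zero. This uniqueness implies equivariance.

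By part 2 and induction, if $\rk\rho=j\leq n-2$ then $\G_\rho$ has a finite filtration by vector bundles on the partial diagonal $X^{n-j}$ defined by $\rho$. Thus $\K_n^j$ has depth at least $2(n-1-j)$. Now take a point outside $\Delta$, and let $\sigma$ record which of its coordinates coincide. Near this point the complex $\K_n^0\to\cdots\to\K_n^{n-2}$ equals $\K_\sigma^\bullet$, so it is exact in all positive degrees, including the last. Hence $\G_n$ and the higher cohomology sheaves of $\K_n^\bullet$ are supported on $\Delta$.

We now prove part 1 by the argument of the acyclicity lemma \cite{PS}. We have $\mathcal H^0(\K_n^\bullet)=\J^r$ by Theorem \ref{thm:haiman}, and the complex is exact in degrees $n-2$ and $n-1$ by construction. Suppose that $i$ is the least positive degree with $\mathcal H^i\neq0$, so $i\leq n-3$. Then
\[ 0\to\J^r\to\K_n^0\to\cdots\to\K_n^i\to\mathcal C\to0 \]
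is exact, where $\mathcal C$ is the cokernel of $\K_n^{i-1}\to\K_n^i$. Break this into $i+1$ short exact sequences. Since $\J^r$ has depth at least $n-1$ and $\K_n^j$ has depth at least $n-1-j$, the sheaf $\mathcal C$ has depth at least $n-2-i\geq1$. This is impossible, because its nonzero subsheaf $\mathcal H^i$ is supported on $\Delta$.

It remains to describe the quotients in part 3. Composing the structure maps along all maximal chains of partitions gives a natural surjection $\Oo_{X^n}^{\oplus c}\to\G_n$. It induces a surjection
\[ \Sym^j\big((\Omega_X^1)^{\oplus(n-1)}\big)^{\oplus c}\to\I_\Delta^j\G_n/\I_\Delta^{j+1}\G_n. \]
For the affine plane the kernel is preserved by all affine transformations, so it is the subbundle associated to a subrepresentation of $GL_2$. \'Etale coordinates show that for any $X$ the kernel is associated to the same subrepresentation. Complete reducibility finishes the proof.
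\end{proof}

Together with Theorem \ref{thm:scala}, the resolution gives a spectral sequence
\begin{equation}\label{eq:ss}
E_1^{j,q}=H^q(X^{(n)},(\K_n^j)_L)\ \Longrightarrow\ H^{j+q}(X^{[n]},L_n\otimes E^r).
\end{equation}
Put $U_m^q=H^q(X^{(m)},(\G_m)_L)$. This vanishes unless $0\leq q\leq2$.

\begin{corollary}\label{cor:firstpage}
Give $U_m^q$ weight $m$ and bidegree $(m-1,q)$. The first page of (\ref{eq:ss}) is the weight $n$ part of the tensor product of the symmetric algebras on the $U_m^q$ with $rm+m-1+q$ even and the exterior algebras on the remaining $U_m^q$. Consequently,
\begin{equation}\label{eq:firstpage}
\sum_{n,j,q}(\epsilon z)^n(-u)^{j+q}\dim E_1^{j,q}=\prod_{m,q}(1-u^{m-1+q}z^m)^{-e_{m,q}},
\end{equation}
where $e_{m,q}=(-1)^{rm+m-1+q}\dim U_m^q$.
\end{corollary}

\begin{proof}
The orbit of a partition $\sigma$ contributes the invariants of $H^*(\G_\sigma\otimes L^{\boxtimes n})\otimes\sgn^r$ under the stabilizer of $\sigma$. First take invariants under the permutations within each block. By Proposition \ref{prop:resolution} and the K\"unneth formula, this gives $\bigotimes_BU_{|B|}^*$. The exchange of two blocks of size $m$ acts on $U_m^q\otimes U_m^{q'}$ with the Koszul sign $(-1)^{(m-1+q)(m-1+q')}$ and with the sign $(-1)^{rm}$ from $\sgn^r$. The remaining invariants are therefore the stated symmetric and exterior powers.
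\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Apply (\ref{eq:ss}) to $L'=K_X\otimes L^{-1}$. We claim that
\begin{equation}\label{eq:onlytop}
U_m^0=U_m^1=0\qquad\text{for all }m\leq N.
\end{equation}
By part 3 of Proposition \ref{prop:resolution}, it suffices to know that finitely many of the bundles $(\Omega_X^1)^{\otimes j}\otimes(L')^m$ have no $H^0$ or $H^1$. For a high power of an ample bundle this follows from Serre vanishing and duality. In the two special cases of the theorem it holds for all $j$ and $m$, so that $N$ can be taken arbitrarily large. Indeed, $(L')^{-1}$ is ample, the cotangent bundle of an abelian surface is trivial, and on $\P^2$ one inducts on $j$ using the Euler sequence.

Define the \textit{defect} of $E_1^{j,q}$ to be $2(n-j)-q$. For a product of factors $U_{m_l}^{q_l}$ this equals $\sum_l(2-q_l)\geq0$. Under (\ref{eq:serre}) such a term contributes to the degree $i=2n-j-q$, which is $j$ plus the defect. By (\ref{eq:onlytop}), a nonzero term of positive defect has a factor of weight greater than $N$, so it has $n>N$ and $j\geq N$. The differential on page $k$ lowers the defect by $k+1\geq2$. Hence the source and target of a nonzero differential both have $n>N$ and $i>N$.

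For $n\leq N$ or $i<N$, it follows that only terms of defect zero occur and that they all survive. By (\ref{eq:firstpage}) and (\ref{eq:serre}), their generating function is $\prod_m(1-u^{m-1}z^m)^{-e_{m,2}}$. Only factors with $m\leq N$ affect the coefficients in question. Setting $u=1$ in (\ref{eq:firstpage}) gives $e_m=e_{m,0}+e_{m,1}+e_{m,2}$, which equals $e_{m,2}$ for $m\leq N$.
\end{proof}

\section{Cohomological Verlinde Series for $\P^1\times\P^1$}\label{sec:quadric}

Now let $X=\P^1\times\P^1$ with coordinates $x,y$, and let $L=\Oo(d_1,d_2)$. Let $\pr_x,\pr_y:X^n\to(\P^1)^n$ be the projections to the $x$- and $y$-coordinates, and let $g,f:X^{(n)}\to\P^n$ be the respective induced maps. The map $(g,f)$ is finite. We write
\[ \A(d_1,d_2)=(\J^r)_L=\A(0,0)\otimes g^*\Oo(d_1)\otimes f^*\Oo(d_2). \]

As in \cite{Cavey}, we use the lexicographic order with $x_1>\cdots>x_n>y_1>\cdots>y_n$. The \textit{trailing monomial} of a polynomial is its smallest monomial. Its \textit{trailing $x$-term} is its smallest term when it is viewed as a polynomial in the $x_i$, with coefficients depending on the $y_i$. Let $R=\C[s_0,\dots,s_n]$ be the homogeneous coordinate ring of the target of $g$. Here $s_k$ is the section given by the elementary symmetric polynomial of degree $n-k$ in the $x_i$, so its trailing monomial is $x_{k+1}\cdots x_n$.

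For a weakly increasing tuple $\bfa$, let $S_\bfa\subseteq S_n$ be its stabilizer and set
\[ \Theta_\bfa=\prod_{i<j}(y_i-y_j)^{\max\{r-(a_j-a_i),0\}}. \]
In the notation of (\ref{eq:weights}), this polynomial has degree $d_2-v_{a_i}$ in $y_i$. Let $Q_\bfa$ be the pushforward of the external product of the bundles $\Oo_{\P^{n_k}}(v_k)$ along the finite addition map $\prod_k\P^{n_k}\to\P^n$. Then $\chi(Q_\bfa)=\omega(\bfa)$.

The next lemma is a sheaf version of Cavey's description of trailing terms for the affine plane \cite{CaveyNO}. The decomposition of $\bfa$ used in its proof can be found in \cite[Section 3]{CGOT}.

\begin{lemma}\label{lem:filtration}
Filter $f_*\A(d_1,d_2)$ by the exponent of the trailing $x$-term. The quotients are the sheaves $Q_\bfa$ with $0\leq a_1\leq\cdots\leq a_n\leq d_1$.
\end{lemma}

\begin{proof}
The charts of $\P^n$ on which no $y_i$ equals a given point cover $\P^n$, so we may work on the chart $y_i\neq\infty$. There a section is a polynomial $\phi$ of degree at most $d_1$ in each $x_i$ that transforms by $\sgn^r$ and lies in every $\I_{ij}^r=(x_i-x_j,y_i-y_j)^r$. The last condition need not be checked at $x=\infty$, since these ideals are primary. We show that the trailing $x$-terms of sections are exactly the products
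\[ x^\bfa\,\Theta_\bfa\,h,\qquad 0\leq a_1\leq\cdots\leq a_n\leq d_1,\qquad 0\neq h\in\C[y_1,\dots,y_n]^{S_\bfa}. \]
Sending $\phi$ to $h$ then identifies the quotients with the $Q_\bfa$.

The trailing exponent $\bfa$ of $\phi$ is weakly increasing by symmetry. Fix $i<j$. Let $\psi$ be the part of $\phi$ of degree $a_k$ in $x_k$ for each $k\neq i,j$ and of total degree $a_i+a_j$ in $x_i,x_j$. Then $\psi\in\I_{ij}^r$. Minimality of $\bfa$ shows that $x_i^{a_i}$ divides $\psi$, and by symmetry so does $x_j^{a_i}$. Thus $\psi$ is a monomial times an element of $\I_{ij}^r$ of degree $a_j-a_i$ in $x_i,x_j$. Expanding this element in powers of $x_i-x_j$ shows that it is divisible by $(y_i-y_j)^{\max\{r-(a_j-a_i),0\}}$. So $\Theta_\bfa$ divides the coefficient of $x^\bfa$. Both transform by $\sgn^r$ under $S_\bfa$, so their ratio is invariant.

Conversely, fix $\bfa$. For $0\leq k<r$, let $\bfc^{(k)}$ be the tuple with entries $\lfloor(a_i+k)/r\rfloor$. These tuples sum to $\bfa$, and for $i<j$ their $i$th and $j$th entries agree for exactly $\max\{r-(a_j-a_i),0\}$ values of $k$. Given an $S_{\bfc^{(k)}}$-invariant polynomial $h_k(y)$, antisymmetrize
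\[ x^{\bfc^{(k)}}h_k\prod_{i<j,\ c_i^{(k)}=c_j^{(k)}}(y_i-y_j) \]
over the cosets $S_n/S_{\bfc^{(k)}}$. The product of the resulting $r$ alternating polynomials is a section, of degree at most $a_n$ in each $x_i$, with trailing $x$-term $x^\bfa\Theta_\bfa\prod_kh_k$.

It remains to see that the products $\prod_kh_k$ span the $S_\bfa$-invariants. These invariants are generated by the power sums $y_1^l+\cdots+y_i^l$ with $i=n$ or $a_i<a_{i+1}$. Each of these is invariant under $S_{\bfc^{(k)}}$ for some $k$, as required.
\end{proof}

The hypothesis $d_2<0$ enters through the following observation.

\begin{lemma}\label{lem:negative}
Suppose that $d_2<0$. Then:
\begin{enumerate}
\item $U_m^0=0$ for all $m$;
\item $R^tg_*\A(d_1,d_2)=0$ for $t\neq n$;
\item for all $j$ and $t$, the sheaf $R^tf_*(\K_n^j)_L$ has cohomology only in degree $n-j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Omega_X^1=\Oo(-2,0)\oplus\Oo(0,-2)$. By Proposition \ref{prop:resolution}, the sheaf $\G_m\otimes L^{\boxtimes m}$ therefore has a finite $SL_2\times SL_2$-equivariant filtration by line bundles $\Oo_\Delta(\alpha,\beta)$ with $\beta<0$. This proves part 1. It also shows that this sheaf has direct images along $\pr_x$ only in degree one. Each summand of $\K_n^j\otimes L^{\boxtimes n}$ is an external product of $n-j$ such sheaves. So $(\K_n^j)_L$ has direct images along $g$ only in degree $n-j$, and part 2 follows from the resolution.

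Call an $SL_2$-equivariant sheaf on $(\P^1)^m$ \textit{negative} if it has a finite equivariant filtration by line bundles of negative degree on the small diagonal. These line bundles are simple equivariant sheaves, so negativity passes to equivariant subquotients and extensions. The sheaves $R^t\pr_{y*}\Oo_\Delta(\alpha,\beta)=H^t(\Oo(\alpha))\otimes\Oo(\beta)$ are negative, and hence so is $R^t\pr_{y*}(\G_m\otimes L^{\boxtimes m})$. A negative sheaf has cohomology only in degree one. Part 3 now follows from the K\"unneth formula.
\end{proof}

\begin{proposition}\label{prop:degenerate}
If $d_2<0$, the spectral sequence (\ref{eq:ss}) degenerates at its first page. Moreover, the complex $f_*(\K_n^\bullet)_L$ has hypercohomology only in degree $n$, and this group maps isomorphically to $H^n(X^{[n]},L_n\otimes E^r)$.
\end{proposition}

\begin{proof}
Resolve each $(\K_n^j)_L$ by its \v Cech complex for a fixed finite affine cover, and apply $f_*$. We get a double complex whose total complex represents $Rf_*\A(d_1,d_2)$. Let $\mathcal F_t$ be the subcomplex obtained by applying the canonical truncation $\tau_{\leq t}$ in the \v Cech direction. Then $\mathcal F_t/\mathcal F_{t-1}$ is quasi-isomorphic to the complex with terms $R^tf_*(\K_n^j)_L$ in degrees $j+t$. By Lemma \ref{lem:negative}, it has hypercohomology only in degree $n+t$.

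By induction $\mathcal F_{t-1}$ has no hypercohomology above degree $n+t-1$. So every connecting map $\mathbb H^{n+t}(\mathcal F_t/\mathcal F_{t-1})\to\mathbb H^{n+t+1}(\mathcal F_{t-1})$ is zero, and
\[ h^{n+t}(X^{[n]},L_n\otimes E^r)=\sum_jh^{n-j}\big(R^tf_*(\K_n^j)_L\big)=\sum_j\dim E_1^{j,\,n-j+t}. \]
The second equality uses the Leray spectral sequence and Lemma \ref{lem:negative} again. This proves degeneration, and the case $t=0$ is the last assertion.
\end{proof}

We still have to separate the contributions of $U_m^1$ and $U_m^2$. The following proposition does this by computing the group in the middle degree.

\begin{proposition}\label{prop:middle}
If $d_2<0$, the edge map
\[ H^n(\P^n,f_*\A(d_1,d_2))\to H^n(X^{(n)},\A(d_1,d_2)) \]
is an isomorphism. Consequently $(-1)^nh^n(X^{[n]},L_n\otimes E^r)$ is the coefficient of $z^n$ in $\W(z)$.
\end{proposition}

\begin{proof}
Fix $d_2$, and sum the edge maps over all $d_1\in\Z$ to get a map $M\to M'$ of graded $R$-modules. It is an isomorphism in large degrees because $g^*\Oo(1)$ is $f$-ample. It therefore suffices to show that each of $M$ and $M'$ is the full module of twisted global sections of its associated sheaf. For $M'$ this follows from part 2 of Lemma \ref{lem:negative}, which gives $M'_{d_1}=H^0(\P^n,R^ng_*\A(0,d_2)\otimes\Oo(d_1))$.

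To treat $M$, note that $v_k\leq d_2<0$ whenever $n_k>0$. Thus $Q_\bfa$ has cohomology only in degree $n$. By Lemma \ref{lem:filtration}, the space $M_{d_1}$ is filtered with quotients $H^n(Q_\bfa)$ for $0\leq a_1\leq\cdots\leq a_n\leq d_1$. Multiplication by $s_n$ raises $d_1$ by one and preserves $\bfa$. Multiplication by $s_0$ raises $d_1$ and every $a_i$ by one. Both induce isomorphisms between the corresponding sheaves $Q_\bfa$. Hence lifts of bases of the quotients with $a_1=0$ and $a_n=d_1$ form a basis of $M$ over $\C[s_0,s_n]$.

In particular $s_0,s_n$ is a regular sequence on $M$. So the local cohomology of $M$ at the irrelevant ideal vanishes in degrees zero and one, which is what we needed. The last assertion follows from $\chi(Q_\bfa)=\omega(\bfa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:firstpage}, Lemma \ref{lem:negative}, and Proposition \ref{prop:degenerate},
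\[ \PP_{X,L,r}(\epsilon z,u)=\prod_m(1-u^mz^m)^{-e_{m,1}}\cdot\prod_m(1-u^{m+1}z^m)^{-e_{m,2}}. \]
The first product is the sum of those terms of the left side in which $u$ and $z$ have the same exponent. By Proposition \ref{prop:middle} it equals $\W(\epsilon uz)$. Setting $u=1$ then shows that $e_{m,2}=e_m$.
\end{proof}

\section{Effective Line Bundles}\label{sec:effective}

In this final section we prove Theorem \ref{thm:effective}. We keep the notation of Section \ref{sec:quadric} and assume that $d_1,d_2\geq0$. Following \cite{Cavey}, an integer vector $(\bfa,\bfb)$ with $0\leq a_1\leq\cdots\leq a_n\leq d_1$ is called \textit{$r$-lexicographically increasing} if the following hold for all $j$:
\begin{enumerate}
\item[(A)] if $j<n$ and $a_j=a_{j+1}$, then $b_{j+1}\geq b_j+r$;
\item[(B)] $\sum_{l<j}\max\{r-(a_j-a_l),0\}\leq b_j$;
\item[(C)] $\sum_{l>j}\max\{r-(a_l-a_j),0\}\leq d_2-b_j$.
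\end{enumerate}
The next lemma was conjectured in \cite{CaveyNO} and proved for ample bundles in \cite{Cavey}. We need it without ampleness, so we include a short argument. It is motivated by the Frobenius splitting of Kumar and Thomsen \cite{KT}.

\begin{lemma}\label{lem:lift}
The trailing monomials of the global sections of $\A(d_1,d_2)$ are exactly the monomials $x^\bfa y^\bfb$ with $(\bfa,\bfb)$ $r$-lexicographically increasing.
\end{lemma}

\begin{proof}
Conditions (A)--(C) describe the trailing exponents of the polynomials $\Theta_\bfa h$, where $h$ is $S_\bfa$-invariant of degree at most $v_{a_i}$ in $y_i$. By Lemma \ref{lem:filtration}, it suffices to show that each such $x^\bfa\Theta_\bfa h$ is the trailing $x$-term of a global section. We may assume that $h$ has integer coefficients.

Call a Laurent polynomial a \textit{$(k,l)$-lift} if it transforms by $\sgn^r$, lies in every $\I_{ij}^r$, has trailing $x$-term $x^\bfa\Theta_\bfa h$, and has $x$-exponents in $[0,d_1]$ and $y$-exponents in $[-k,d_2+l]$. We need a $(0,0)$-lift. Lemma \ref{lem:filtration}, applied on the charts $y_i\neq\infty$ and $y_i\neq0$, gives a $(0,N)$-lift and an $(N,0)$-lift for some $N$. The existence of a $(k,l)$-lift amounts to the solvability of a finite system of linear equations with integer coefficients. We may therefore work over $\mathbb F_p$ for all large primes $p$, and in particular take $p>\max\{N,2\}$.

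Let $\varphi$ be the linear map on Laurent polynomials that takes the $p$th root of each monomial that is a $p$th power, and kills all other monomials. It commutes with $S_n$ and satisfies $\varphi(\alpha^p\beta)=\alpha\varphi(\beta)$. Suppose that $N\geq1$, that $\phi_1$ is a $(0,N)$-lift, and that $\phi_2$ is an $(N,0)$-lift. Put
\[ \psi=\varphi(\phi_1^{p-1}\phi_2). \]
The product $\phi_1^{p-1}\phi_2$ has $y$-exponents in $[-N,pd_2+(p-1)N]$, so $\psi$ has $y$-exponents in $[0,d_2+N-1]$. Its $x$-exponents lie in $[0,d_1]$, it transforms by $\sgn^r$, and its trailing $x$-term is $\varphi((x^\bfa\Theta_\bfa h)^p)=x^\bfa\Theta_\bfa h$.

Since $\I_{ij}$ has two generators, $\I_{ij}^{pr}$ lies in the $(r-1)$st power of the ideal generated by their $p$th powers. Hence $\psi\in\I_{ij}^{r-1}$. The transposition $(ij)$ acts by $(-1)^{r-1}$ on $\I_{ij}^{r-1}/\I_{ij}^r$ and by $(-1)^r$ on $\psi$, so in fact $\psi\in\I_{ij}^r$. Thus $\psi$ is a $(0,N-1)$-lift. Likewise $\varphi(\phi_1\phi_2^{p-1})$ is an $(N-1,0)$-lift, and we conclude by induction on $N$.
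\end{proof}

Each of the conditions (A)--(C) involves only points whose $a$-coordinates lie within distance $r-1$ of each other. This locality is the source of the vanishing theorem.

\begin{proposition}\label{prop:vanish}
For $r\geq2$ and all $d_1,d_2\geq0$, we have $H^i(\P^n,g_*\A(d_1,d_2))=0$ for $0<i<\mu(d_1)$.
\end{proposition}

\begin{proof}
The sheaf $g_*\A(0,d_2)$ is associated to the $R$-module $M=\bigoplus_{d\geq0}H^0(\A(d,d_2))$. Encode a tuple $0\leq a_1\leq\cdots\leq a_n\leq d$ by its gaps
\[ \gamma=(\gamma_0,\dots,\gamma_n)=(a_1,\ a_2-a_1,\ \dots,\ d-a_n). \]
On trailing monomials, multiplication by $s_k$ raises $\gamma_k$ by one. For each integer vector $\bfb\in[0,d_2]^n$, let $I_\bfb\subseteq R$ be spanned by the monomials $s^\gamma$ for which (A)--(C) hold. This is an ideal. By Lemma \ref{lem:lift}, the trailing monomials of $M$ span the module $\bigoplus_\bfb I_\bfb$.

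We degenerate $M$ to this module in the standard way (compare \cite{Anderson}). Choose sections $\phi_l$ whose trailing monomials are the minimal generators of the ideals $I_\bfb$. Choose integer weights on the variables $x_i,y_i$ so that, in each $\phi_l$ and each $s_k$, the trailing monomial is the unique monomial of least weight. Rescale the variables by the corresponding powers of a parameter $\tau$, and divide each of these polynomials by the lowest power of $\tau$ occurring in it. The rescaled $\phi_l$ generate a graded $R[\tau]$-module, on which $s_k$ acts by its rescaling.

In each degree, choose one rescaled product $s^\gamma\phi_l$ for each trailing monomial. These products form a basis after inverting $\tau$, and as polynomials they are independent modulo $\tau$. So they form a basis over $\C[\tau]$. The family is therefore flat. Its special fiber is $\bigoplus_\bfb I_\bfb$, and its other fibers are $M$ up to a rescaling of the $s_k$. By semicontinuity, it suffices to prove the vanishing for the sheaves $\widetilde I_\bfb(d_1)$.

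Fix $\bfb$ and a multidegree $\gamma\in\Z^{n+1}$ with $\sum_k\gamma_k=d_1$. As usual for monomial ideals \cite{Takayama}, the degree $\gamma$ part $C^\bullet$ of the augmented \v Cech complex of $I_\bfb$ has one basis vector in degree $|T|-1$ for each \textit{allowed} set $T\subseteq\{0,\dots,n\}$. Here $T$ is allowed if making $\gamma_k$ large for all $k\in T$ produces a nonnegative vector satisfying (A)--(C). For $i>0$, the group $H^i(C^\bullet)$ is the degree $\gamma$ part of $H^i(\widetilde I_\bfb(d_1))$.

We claim that $T$ is allowed if and only if it meets every member of a certain family $\mathcal B$, each of whose members is either
\begin{enumerate}
\item a singleton $\{k\}$ with $\gamma_k<0$, or
\item a subset of $\{1,\dots,n-1\}$ on which $\gamma$ is nonnegative and has sum at most $r-1$.
\end{enumerate}
Put all singletons of the first kind in $\mathcal B$. An allowed set contains these indices, so in testing (A)--(C) we may replace the negative entries of $\gamma$ by $r$. Each condition that still fails gives one more member. If (A) fails at $j$, then $\gamma_j=0$ and we take $\{j\}$. If (B) fails at $j$, let $k$ be the largest index with
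\[ \sum_{l=k}^{j-1}\max\{r-(\gamma_l+\cdots+\gamma_{j-1}),0\}>b_j. \]
The term $l=k$ is positive by maximality, so $\{k,\dots,j-1\}$ is a set of the second kind. Making $\gamma_{k'}$ large for some $k'<j$ removes the terms with $l\leq k'$ from (B) and changes no others. So (B) is restored exactly when $T$ meets $\{k,\dots,j-1\}$. Condition (C) is symmetric, and the claim follows.

For $Y\subseteq\{0,\dots,n\}$, let $C_Y^\bullet$ be the augmented cochain complex of the simplex on the complement of $Y$. There is an exact sequence of complexes
\[ 0\to C^\bullet\to C_\emptyset^\bullet\to\bigoplus_{B\in\mathcal B}C_B^\bullet\to\bigoplus_{\{B,B'\}\subseteq\mathcal B}C_{B\cup B'}^\bullet\to\cdots. \]
Indeed, after the first term, the part indexed by a fixed $T$ is the augmented cochain complex of the simplex on the members of $\mathcal B$ disjoint from $T$. The complex $C_Y^\bullet$ is acyclic unless $Y=\{0,\dots,n\}$, and in that case it is concentrated in degree $-1$. Hence $H^i(C^\bullet)\neq0$ is possible only if $i+1$ members of $\mathcal B$ cover $\{0,\dots,n\}$.

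Two of these members must be $\{0\}$ and $\{n\}$, with $\gamma_0,\gamma_n\leq-1$. The positive entries of $\gamma$ are covered by the other $i-1$ members. Therefore
\[ d_1=\sum_k\gamma_k\leq-2+(i-1)(r-1), \]
which says that $i\geq\mu(d_1)$.
\end{proof}

For nonvanishing, we use configurations with $i$ points on a single ruling.

\begin{lemma}\label{lem:nonvanish}
Let $r\geq2$ and $\mu(d_1)\leq i\leq n$. If $i=n$ or $d_2\geq r(n-1)$, then $H^i(X^{[n]},L_n\otimes E^r)\neq0$.
\end{lemma}

\begin{proof}
On $(\P^1)^n$, let $\mathcal N=\Oo(d_1-r(i-1))^{\boxtimes i}\boxtimes\Oo(d_1)^{\boxtimes(n-i)}$. The invariants of $H^i(\mathcal N)$ under $S_i\times S_{n-i}$ are
\[ H^i(\P^i,\Oo(d_1-r(i-1)))\otimes H^0(\P^{n-i},\Oo(d_1)). \]
This space is nonzero because $d_1-r(i-1)\leq-i-1$. Choose a nonzero class $\xi$ in it, and set
\[ \theta=\prod_{j<k\leq i}(x_j-x_k)^r\prod_{j<k,\ k>i}(y_j-y_k)^r. \]
By hypothesis $\theta$ has degree at most $d_2$ in each $y_j$. Multiplication by $\theta$ is therefore a map $\pr_x^*\mathcal N\to\J^r\otimes L^{\boxtimes n}$. By Theorem \ref{thm:scala}, the sum
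\[ \eta=\sum_{w\in S_n/(S_i\times S_{n-i})}\sgn(w)^r\,w(\theta\cdot\pr_x^*\xi) \]
is a class in $H^i(X^{[n]},L_n\otimes E^r)$.

Restrict to the copy of $(\P^1)^n$ on which $y_1=\cdots=y_i=0$ and $y_k=k$ for $k>i$. There every section of $\J^r$ becomes divisible by $\prod_{j<k\leq i}(x_j-x_k)^r$. Dividing by this product defines a map of sheaves from $\J^r\otimes L^{\boxtimes n}$ to $\mathcal N$. If $w\notin S_i\times S_{n-i}$, then $w\theta$ has a factor $y_j-y_k$ with $j,k\leq i$, because $i\geq2$. So this map kills every term of $\eta$ except the one with $w=1$, which it sends to a nonzero multiple of $\xi$. Hence $\eta\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:effective}]
Let $d\geq0$. For $e\gg0$, Serre vanishing gives
\[ H^0(\P^n,R^if_*\A(d,e))\simeq H^i(X^{(n)},\A(d,e))\simeq H^i(\P^n,g_*\A(d,e)). \]
By Proposition \ref{prop:vanish}, it follows that $R^if_*\A(d,0)=0$ for $0<i<\mu(d)$. Exchanging $x$ and $y$, we obtain
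\begin{equation}\label{eq:relative}
R^ig_*\A(d_1,d_2)=0\qquad\text{for }0<i<\mu(d_2).
\end{equation}
Since $\mu(d_1)\leq\mu(d_2)$, the Leray spectral sequence for $g$ and Proposition \ref{prop:vanish} show that $H^i=0$ for $0<i<\mu(d_1)$.

Next we show by induction on $m<\mu(d_2)$ that $(\G_m)_L$ has no higher direct images along $g$. Only $R^1$ can occur, since $g$ maps its support to a curve with one-dimensional fibers. For $j<m-1$, the sheaf $(\K_m^j)_L$ is a direct summand of a sum of finite pushforwards of external products of sheaves $(\G_{m'})_L$ with $m'<m$. So it has no higher direct images. The resolution for $m$ points then identifies $R^1g_*(\G_m)_L$ with $R^mg_*\A(d_1,d_2)$, which vanishes by (\ref{eq:relative}).

It follows that $U_m^2=0$ for $m<\mu(d_2)$. A product of factors $U_{m_l}^{q_l}$ in Corollary \ref{cor:firstpage} has total degree $n+\sum_l(q_l-1)$. If it is nonzero, at most $\lfloor n/\mu(d_2)\rfloor$ of the $q_l$ equal two. This completes the proof of part 1.

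Part 2 follows from part 1 and Lemma \ref{lem:nonvanish}. So does part 3, since $d_2\geq r(n-1)$ implies both that $n<\mu(d_2)$ and that $\prod_{j<k}(y_j-y_k)^r$ is a global section.
\end{proof}

If $n=\mu(d_1)<\mu(d_2)$, then only $H^0$ and $H^n$ can occur, and Lemma \ref{lem:lift} and formula (\ref{eq:cavey}) determine both dimensions.

\begin{example}
Take $n=r=3$ and $L=\Oo(2,4)$, as in Example 1.2 of \cite{Cavey}. There are ten $3$-lexicographically increasing triples, whereas (\ref{eq:cavey}) gives $\chi=-3$. Since $\mu(2)=3$ and $\mu(4)=4$, the nonzero dimensions are $h^0=10$ and $h^3=13$.
\end{example}

Much of the argument is local on the base of the ruling, so it also applies to the other Hirzebruch surfaces.

\begin{corollary}
Let $X=\mathcal H_s$ and $L=\Oo(d_1D_1+d_2D_2)$, where $D_1$ is a section of self-intersection $s\geq0$ and $D_2$ is a fiber. Fix $n$, $d_1$, and $r\geq2$.
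\begin{enumerate}
\item For $d_2\ll0$, Theorem \ref{thm:main} holds modulo $z^{n+1}$, with $v_k$ replaced by $v_k+sk$ in the definition of $\W$.
\item For $d_1\geq0$ and $d_2\gg0$, the group $H^i(X^{[n]},L_n\otimes E^r)$ is nonzero if and only if $i=0$ or $\mu(d_1)\leq i\leq n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $f$ and $\pr_y$ be induced by the ruling. After removing any one fiber, $(X,L)$ is isomorphic to the corresponding pair for $s=0$. So whether $R^if_*(\J^r)_L$ vanishes does not depend on $s$, and part 2 follows from Theorem \ref{thm:effective} and Serre vanishing.

For the same reason, the sheaves $R^t\pr_{y*}(\G_m\otimes L^{\boxtimes m})$ are supported on a curve and have no zero-dimensional subsheaves. For $d_2\ll0$ they therefore have only $H^1$. Thus $U_m^0=0$ for $m\leq n$, and the proof of Proposition \ref{prop:degenerate} applies.

When $s=0$, Propositions \ref{prop:degenerate} and \ref{prop:middle} show that the cone of $f_*(\J^r)_L\to f_*(\K_n^\bullet)_L$ has no hypercohomology for any $d_2<0$. Any $n+1$ consecutive twists of $\Oo_{\P^n}$ generate the derived category, so this cone is acyclic. Acyclicity is local, so it holds for every $s$. Hence $(-1)^nh^n=\chi(f_*(\J^r)_L)$ for $d_2\ll0$. In Lemma \ref{lem:filtration}, the coefficient of $x^k$ is now a section of $\Oo(d_2+sk)$, which replaces $v_k$ by $v_k+sk$. The same applies with fewer than $n$ points, and part 1 follows as in the proof of Theorem \ref{thm:main}.
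\end{proof}

It remains open to compute the dimensions of the higher groups on $(\P^1\times\P^1)^{[n]}$ for general $0\leq d_1\leq d_2$ and $n\geq\mu(d_1)$. In that range the spaces $U_m^0$ contribute to (\ref{eq:ss}) and the spectral sequence has nonzero differentials. Our methods do not determine their ranks.

\begin{thebibliography}{99}

\bibitem{Anderson} D. Anderson, Okounkov bodies and toric degenerations, \textit{Math. Ann.} 356 (2013).

\bibitem{BD} A. Beilinson and V. Drinfeld, \textit{Chiral Algebras}, Amer. Math. Soc., 2004.

\bibitem{BT} K. Brandt and H. Terao, Free arrangements and relation spaces, \textit{Discrete Comput. Geom.} 12 (1994).

\bibitem{CaveyNO} I. Cavey, Effective divisors and Newton--Okounkov bodies of Hilbert schemes of points on toric surfaces, arXiv preprint, 2022.

\bibitem{Cavey} I. Cavey, Verlinde series for Hirzebruch surfaces, arXiv:2405.00206.

\bibitem{CGOT} I. Cavey, E. Gorsky, A. Oblomkov, and J. P. Turner, Wall-crossing for Hilbert schemes, arXiv:2607.05624.

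\bibitem{DM} V. Dotsenko and S. Mozgovoy, DT invariants from vertex algebras, arXiv preprint, 2021.

\bibitem{EGL} G. Ellingsrud, L. G\"ottsche, and M. Lehn, On the cobordism class of the Hilbert scheme of a surface, \textit{J. Algebraic Geom.} 10 (2001).

\bibitem{Fogarty} J. Fogarty, Algebraic families on an algebraic surface II, \textit{Amer. J. Math.} 95 (1973).

\bibitem{GM} L. G\"ottsche and A. Mellit, Refined Verlinde and Segre formula for Hilbert schemes, arXiv:2210.01059.

\bibitem{Haiman} M. Haiman, Hilbert schemes, polygraphs and the Macdonald positivity conjecture, \textit{J. Amer. Math. Soc.} 14 (2001).

\bibitem{KT} S. Kumar and J. F. Thomsen, Frobenius splitting of Hilbert schemes of points on surfaces, \textit{Math. Ann.} 319 (2001).

\bibitem{LLS} W.-P. Li, W. Liu, and Z. Shi, The G\"ottsche--Mellit conjecture via wall-crossing, arXiv:2612.46717.

\bibitem{PS} C. Peskine and L. Szpiro, Dimension projective finie et cohomologie locale, \textit{Publ. Math. IH\'ES} 42 (1973).

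\bibitem{Scala} L. Scala, Notes on diagonals of the product and symmetric variety of a surface, arXiv:1510.04889.

\bibitem{Takayama} Y. Takayama, Combinatorial characterizations of generalized Cohen--Macaulay monomial ideals, \textit{Bull. Math. Soc. Sci. Math. Roumanie} 48 (2005).

\end{thebibliography}

\end{document}
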